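\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

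\begin{document}

\title{Closest separable states for all quasi-relative entropies,\\ and the subspaces that contain them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The separable state closest to a bipartite pure state in a quasi-relative entropy $S_f$ is known for the logarithm and the power functions, for maximally entangled states, and, under a restriction on $f$, for two qubits. First, we find it for every pure state, in every finite dimension, and for every operator convex $f$, which answers a question of Vershynina. Apart from fractional linear $f$, we also list all minimizers. Next, we ask for which subspaces the minimization can be carried out inside the subspace, for all mixed states on it and all divergences obeying data processing. For two parties these are exactly the locally orthogonal sums of product subspaces and symmetric subspaces, and we give the corresponding classification for every Schmidt number. For any number of parties, such a subspace must be an orthogonal sum of products of symmetric subspaces. Finally, for a symmetric state of three or more parties, every separable state that is closest in relative entropy is a mixture of symmetric product states.
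\end{abstract}

\section{Introduction}

Entanglement is the resource consumed in teleportation and in many cryptographic protocols, and it is a basic tool in the study of many-body systems; see \cite{4H09} for a survey. A function $E$ that is meant to quantify it is usually expected to have the following properties \cite{VP98, VPRK97}:
\begin{enumerate}
\item[(E1)] it is non-negative, and its zeros are the separable states;
\item[(E2)] it does not depend on the choice of local bases;
\item[(E3)] local operations and classical communication never make it larger.
\end{enumerate}
A standard source of such functions is the distance to the set $\cS$ of separable states,
$$E_D(\rho)=\inf_{\sigma\in\cS}D(\rho\|\sigma)\ .$$
In this paper a \emph{divergence} is any function $D$ of two states, with values in $\bR\cup\{+\infty\}$, that satisfies the data processing inequality:
\begin{enumerate}
\item[(D)] $D(\cN(\rho)\|\cN(\sigma))\leq D(\rho\|\sigma)$ for all quantum channels $\cN$.
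\end{enumerate}
This condition gives (E2) and (E3). We assume neither convexity nor continuity of $D$.

The minimizer is known in few cases. Take a pure state $\ket{\Psi}=\sum_j\sqrt{p_j}\ket{jj}$, and for a probability vector $q$ write
\begin{equation}\label{eq:sigmaq}
\sigma(q)=\sum_jq_j\proj{jj}\ .
\end{equation}
Vedral and Plenio \cite{VP98} proved that $\sigma(p)$ is closest to $\Psi$ in relative entropy, and Rains \cite{R99} extended their result to maximally correlated states, that is, to states supported on the span of the vectors $\ket{jj}$. For the Petz--R\'enyi relative entropy the minimizer is $\sigma(q)$ with $q_j\propto p_j^{1/\alpha}$ \cite{CVGG20, ZHC17}. Zhu, Hayashi and Chen \cite{ZHC17} also treated maximally correlated states and the sandwiched R\'enyi relative entropy, and Rubboli and Tomamichel \cite{RT24} treated the $\alpha$-$z$ family. For the trace distance from a pure state see \cite{CGJLP16}.

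The quasi-relative entropies $S_f$ of Petz \cite{P86} depend on a function $f$ instead of finitely many parameters. General optimality conditions for them were given in \cite{GGF14}. Vershynina \cite{V20} asked for the separable state closest to a pure state in $S_f$. She found it for maximally entangled states, for all pure states when $xf'(x)$ is constant, and for two qubits when $xf'(x)$ is monotone. She left open the extension to all dimensions and the removal of the assumptions on $f$, and also asked about other divergences and about mixed states.

In Theorem \ref{thm:pure} we solve the pure state problem. For any nonlinear operator monotone decreasing $f$, a closest separable state is $\sigma(q)$, where
$$q_j=(-f')^{-1}(\kappa/p_j)\ ,\qquad\text{and}\qquad E_f(\Psi)=\sum_jp_jf(q_j)\ .$$
The number $\kappa$ is fixed by normalization, and $q_j=0$ when $\kappa/p_j\geq -f'(0)$. All operator convex functions either reduce to this case or are trivial (Section \ref{sec:qre}). In Theorem \ref{thm:all} we describe all minimizers, provided $f$ is not fractional linear.

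In each result above, a state supported on the span of the vectors $\ket{jj}$ has a closest separable state in the same subspace. We call a subspace \emph{stable} if the minimization can be restricted to it for all its states and all divergences. In Theorem \ref{thm:criterion} we show that a subspace is stable exactly when it contains a closest product vector of each of its vectors.

In Theorem \ref{thm:sym} we apply this to the symmetric subspace of $n$ parties. It is stable, and for $n\geq3$ \emph{every} separable state closest to a symmetric state in $S_f$ is a mixture of vectors $\xi^{\otimes n}$. Statements of this kind were known for the largest overlap with a product vector \cite{B38, HKWGG09, ZCH10}. For the relative entropy, earlier work dealt with special families, such as Dicke states \cite{HMMOV08} and their mixtures \cite{W08}.

In Theorem \ref{thm:structure} we prove a converse: for any number of parties, a stable subspace is an orthogonal sum of tensor products of symmetric subspaces. For two parties this yields a complete list (Theorem \ref{thm:two}). Outside the list, the property fails already for a pure state and the ordinary relative entropy.

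In Theorem \ref{thm:k} we replace $\cS$ by the states of Schmidt number at most $k$ \cite{TH00}, and classify the stable subspaces for every $k$. The reduction to the span of the vectors $\ket{jj}$ was known in this setting for pure states, for the robustness \cite{JLPPR18, R18} and for the trace distance \cite{HLW25}.

\section{Preliminaries}

All Hilbert spaces are complex and finite-dimensional. We often drop the ket symbol, and we use the same letter for a unit vector and the state it defines.

\subsection{Operator monotone functions}

Let $\cQ$ be the set of operator monotone decreasing functions on $(0,\infty)$ with $f(1)=0$. By L\"owner's theorem \cite{B97, D74}, these are the functions
\begin{equation}\label{eq:rep}
f(x)=a_f(1-x)+\int_{[0,\infty)}\left(\frac1{t+x}-\frac1{t+1}\right)d\mu_f(t)\ ,
\end{equation}
where $a_f\geq0$ and $\mu_f$ is a positive measure with $\int(1+t)^{-2}d\mu_f(t)<\infty$. Put
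\begin{equation}\label{eq:h}
h(x):=-f'(x)=a_f+\int_{[0,\infty)}\frac{d\mu_f(t)}{(t+x)^2}\ .
\end{equation}
We define $f(0)$ and $h(0)$ as limits, possibly $+\infty$. By monotone convergence, both formulas remain valid at $x=0$.

If $f$ is nonlinear, that is, $\mu_f\neq0$, then $h$ decreases strictly and continuously from $h(0)$ to $a_f$. We extend its inverse to $(a_f,\infty)$ by setting $h^{-1}(y)=0$ for $y\geq h(0)$. The function $f$ is \emph{fractional linear} if $\mu_f=0$, or if $a_f=0$ and $\mu_f$ is concentrated at one point.

\subsection{Quasi-relative entropy}\label{sec:qre}

\begin{definition}
Let $f\in\cQ$, and let $\rho=\sum_a\lambda_a\proj{\phi_a}$ and $\sigma=\sum_b\nu_b\proj{\psi_b}$ be states, written in orthonormal eigenbases. With the convention $0\cdot\infty=0$, their quasi-relative entropy is
\begin{equation}\label{eq:Sf}
S_f(\rho\|\sigma)=\sum_{a:\,\lambda_a>0}\ \sum_b\lambda_a\,f\!\left(\frac{\nu_b}{\lambda_a}\right)|\ip{\psi_b}{\phi_a}|^2\ .
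\end{equation}
We write $E_f$ for $E_D$ with $D=S_f$.
\end{definition}

This is the convention of \cite{V20}. For a pure state it gives $S_f(\Psi\|\sigma)=\bra{\Psi}f(\sigma)\ket{\Psi}$.

The \emph{standard} $g$-divergence of an operator convex function $g$ with $g(1)=0$ is the sum (\ref{eq:Sf}) for $g$, plus the term $g'(\infty)(1-\Tr\rho^0\sigma)$. Here $\rho^0$ is the support projection of $\rho$, and $g'(\infty)=\lim_{x\to\infty}g(x)/x$. It satisfies (D) \cite{HM17, P86}. If $a_f=0$, then $S_f$ is the standard $f$-divergence. The linear part of (\ref{eq:rep}) contributes $a_f(1-\Tr\rho^0\sigma)$, which satisfies (D) as the limit of $a_f(1-\Tr\rho^\alpha\sigma^{1-\alpha})$ for $\alpha\downarrow0$. Hence $S_f$ is a divergence for all $f\in\cQ$.

For pure states nothing is lost by working with $\cQ$. Every $g$ as above has the form \cite{HM17, LR99}
$$g(x)=b(x-1)+c(x-1)^2+\int_{[0,\infty)}\frac{(x-1)^2}{x+t}\,d\eta(t)\ ,\qquad c\geq0,\quad \eta\geq0\ .$$
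If $g'(\infty)=\infty$, the standard $g$-divergence from a pure state to any other state is infinite. Otherwise $c=0$ and $\eta$ is finite, and $f(x)=g(x)-g'(\infty)(x-1)$ has the form (\ref{eq:rep}) with $a_f=0$ and $d\mu_f=(1+t)^2d\eta$. The standard $g$-divergence then equals $S_f$.

\subsection{Closest product vectors}\label{sec:product}

Let $\cR$ be the set of unit product vectors in $\cH=\cH_1\otimes\dots\otimes\cH_n$, $n\geq2$, so that $\cS$ consists of their mixtures. The quantity
$$G(x)=\max_{u\in\cR}|\ip{u}{x}|$$
is a norm on $\cH$. The unnormalized product vectors nearest to $x$ are the vectors $\ip{u}{x}u$, where $u$ attains this maximum. We use the following known results.

\begin{theorem}[Banach \cite{B38}; H\"ubener et al.\ \cite{HKWGG09}]\label{thm:banach}
Let $x\neq0$ be a symmetric vector in $\cK^{\otimes n}$. Then $G(x)$ is attained at a vector $\xi^{\otimes n}$. If $n\geq3$, every maximizer has this form.
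\end{theorem}

\begin{theorem}[Eckart--Young \cite{EY36}; see also \cite{HJ13}]\label{thm:EY}
The matrices of rank at most $k$ nearest to a matrix $X$ in the Hilbert--Schmidt norm are exactly those obtained by keeping $k$ largest terms of some singular value decomposition of $X$.
\end{theorem}

\section{Quasi-relative entropy of entanglement}

In this section $\ket{\Psi}=\sum_{j=1}^d\sqrt{p_j}\ket{jj}$ is a Schmidt decomposition in $\cH_A\otimes\cH_B$ with all $p_j>0$. The local dimensions may exceed $d$. For linear $f$ we have $E_f(\Psi)=a_f(1-\max_jp_j)$, since $G(\Psi)^2=\max_jp_j$. The next theorem covers all other functions. As in \cite{V20, VP98}, the proof tests the gradient at a candidate state against separable states. We also keep the exact remainder, which takes care of singular states and later identifies all minimizers.

\begin{theorem}\label{thm:pure}
Let $f\in\cQ$ be nonlinear and let $h=-f'$. There is exactly one $\kappa>a_f\max_jp_j$ for which the numbers
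\begin{equation}\label{eq:q}
q_j=h^{-1}(\kappa/p_j)
\end{equation}
sum to one. The state $\sigma(q)$ minimizes $S_f(\Psi\|\sigma)$ over separable states, and even over states with positive partial transpose. Thus
$$E_f(\Psi)=\sum_jp_jf(q_j)\ .$$
\end{theorem}

\begin{proof}
The function $\kappa\mapsto\sum_jh^{-1}(\kappa/p_j)$ is continuous, and strictly decreasing where it is positive. It tends to $\infty$ as $\kappa\downarrow a_f\max_jp_j$ and to $0$ as $\kappa\to\infty$. So $\kappa$ exists and is unique. By (\ref{eq:q}),
\begin{equation}\label{eq:kkt}
p_jh(q_j)\leq\kappa\ ,\qquad\text{with equality if }q_j>0\ .
\end{equation}
If some $q_j$ vanishes, then $h(0)<\infty$, and hence $f(0)<\infty$ and $\mu_f(\{0\})=0$. Therefore, with $\sigma^*=\sigma(q)$, the value $S_f(\Psi\|\sigma^*)=\sum_jp_jf(q_j)$ is finite, and the vector
$$y_t=\sum_j\frac{\sqrt{p_j}}{t+q_j}\ket{jj}$$
is defined for $\mu_f$-almost all $t$. It satisfies $(t+\sigma^*)y_t=\Psi$. Define
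$$L=a_f\proj{\Psi}+\int\proj{y_t}\,d\mu_f(t)=\sum_{j,l}L_{jl}\ket{jj}\bra{ll}\ .$$
By (\ref{eq:h}) we have $L_{jj}=p_jh(q_j)$, so the integral converges. The matrix $(L_{jl})$ is positive semidefinite and has positive entries. Hence (\ref{eq:kkt}) gives
\begin{equation}\label{eq:L}
0<L_{jl}\leq\kappa\ ,\qquad\Tr L\sigma^*=\kappa\ .
\end{equation}

Let $\sigma$ be any state with $S_f(\Psi\|\sigma)<\infty$, and put $K=t+\sigma$. If $\mu_f$ has an atom at $0$, then $f(0)=\infty$, so $\Psi$ lies in the range of $\sigma$; for $t=0$ inverses are taken on this range. Expanding the square shows that
$$\bra{\Psi}K^{-1}\ket{\Psi}=2\Re\ip{y_t}{\Psi}-\bra{y_t}K\ket{y_t}+\|K^{-1/2}(\Psi-Ky_t)\|^2\ .$$
Substituting $\Psi=(t+\sigma^*)y_t$, we get
$$\bra{\Psi}(t+\sigma)^{-1}\ket{\Psi}-\bra{\Psi}(t+\sigma^*)^{-1}\ket{\Psi}
=\bra{y_t}(\sigma^*-\sigma)\ket{y_t}+\|(t+\sigma)^{-1/2}(\sigma^*-\sigma)y_t\|^2\ .$$
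Now integrate against $\mu_f$ and add the linear part of (\ref{eq:rep}). The result is
\begin{equation}\label{eq:identity}
S_f(\Psi\|\sigma)-S_f(\Psi\|\sigma^*)=\big(\kappa-\Tr L\sigma\big)+\int\|(t+\sigma)^{-1/2}(\sigma^*-\sigma)y_t\|^2\,d\mu_f(t)\ .
\end{equation}
If the partial transpose $\sigma^\Gamma$ is positive, then
$$|\bra{jj}\sigma\ket{ll}|=|\bra{jl}\sigma^\Gamma\ket{lj}|\leq\tfrac12\big(\bra{jl}\sigma\ket{jl}+\bra{lj}\sigma\ket{lj}\big)\ .$$
The right-hand sides sum to at most one, so $\Tr L\sigma\leq\kappa$ by (\ref{eq:L}). Both terms in (\ref{eq:identity}) are therefore non-negative.
\end{proof}

Let $\rho_A=\sum_jp_j\proj{j}$. For $\alpha=\sum_{j\leq d}\alpha_j\ket{j}\in\cH_A$, put $\bar\alpha=\sum_{j\leq d}\overline{\alpha_j}\ket{j}\in\cH_B$.

\begin{theorem}\label{thm:all}
Suppose that $f\in\cQ$ is not fractional linear, and let $q$ be given by (\ref{eq:q}). The separable states closest to $\Psi$ are exactly the states
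\begin{equation}\label{eq:form}
\sigma=\sum_mw_m\proj{\alpha^m\otimes\bar\alpha^m}\ ,\qquad w_m>0\ ,
\end{equation}
in which each $\alpha^m$ is a unit eigenvector of $\rho_A$ with a nonzero eigenvalue, and
\begin{equation}\label{eq:marginal}
\sum_mw_m\proj{\alpha^m}=\sum_jq_j\proj{j}\ .
\end{equation}
In particular, if the $p_j$ are distinct, then $\sigma(q)$ is the only closest separable state.
\end{theorem}

\begin{proof}
For each value $s$ among the $p_j$, put $\Phi_s=\sum_{j:\,p_j=s}\ket{jj}$. It is an eigenvector of $\sigma^*$, since $q_j$ depends only on $p_j$. Suppose $\sigma$ has the form (\ref{eq:form}) with eigenvectors $\alpha^m$. Then $\sigma\Phi_s$ is the sum of $w_m\,\alpha^m\otimes\bar\alpha^m$ over the $\alpha^m$ with eigenvalue $s$. Consequently the vectors $(\sigma^*-\sigma)\Phi_s$ are mutually orthogonal, and (\ref{eq:marginal}) holds if and only if all of them vanish. In that case $S_f(\Psi\|\sigma)=\sum_jp_jf(q_j)$, so $\sigma$ is closest.

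Conversely, let $\sigma$ be closest, and write it as a mixture of unit product vectors. Both terms in (\ref{eq:identity}) vanish. For every unit product vector, (\ref{eq:L}) gives
$$\bra{\alpha\otimes\beta}L\ket{\alpha\otimes\beta}\leq\kappa\Big(\sum_{j\leq d}|\alpha_j\beta_j|\Big)^2\leq\kappa\ .$$
Since $\Tr L\sigma=\kappa$, both inequalities are equalities for each vector in the mixture. The second equality forces $\alpha$ and $\beta$ to be supported on $j\leq d$, with $|\alpha_j|=|\beta_j|$. The first forces the nonzero numbers $\alpha_j\beta_j$ to have a common phase, so that $\beta=\bar\alpha$ up to a phase. It also forces $L_{jl}=\kappa$ for all $j,l$ in the support of $\alpha$. For such $j,l$,
$$0=L_{jj}+L_{ll}-2L_{jl}=a_f(\sqrt{p_j}-\sqrt{p_l})^2+\int\left(\frac{\sqrt{p_j}}{t+q_j}-\frac{\sqrt{p_l}}{t+q_l}\right)^2d\mu_f(t)\ .$$
If $a_f>0$, then $p_j=p_l$. Otherwise $\sqrt{p_j}(t+q_l)=\sqrt{p_l}(t+q_j)$ for at least two values of $t$, and again $p_j=p_l$. So $\alpha$ is an eigenvector of $\rho_A$, and $\sigma$ has the form (\ref{eq:form}).

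Finally, $(\sigma^*-\sigma)y_t=\Psi-(t+\sigma)y_t$ lies in the range of $t+\sigma$. Since the integral in (\ref{eq:identity}) vanishes and $\mu_f\neq0$, this vector is zero for some $t$. But $y_t$ is a combination of all the $\Phi_s$ with nonzero coefficients. So every $(\sigma^*-\sigma)\Phi_s$ vanishes, which is (\ref{eq:marginal}).
\end{proof}

\begin{corollary}\label{cor:log}
Let $f\in\cQ$ be nonlinear. The state $\sigma(p)$ is closest to $\Psi$ for all $\Psi$ of Schmidt rank three if and only if $f=-c\log$ for some $c>0$.
\end{corollary}

\begin{proof}
If $f=-c\log$, then (\ref{eq:q}) gives $q=p$. Conversely, if $\sigma(p)$ is closest, then $p$ is an interior minimizer of $q\mapsto\sum_jp_jf(q_j)$ on the simplex, so $p_jh(p_j)$ does not depend on $j$. Given $x,y\in(0,1)$, apply this to $(x,z,1-x-z)$ and $(y,z,1-y-z)$ with a small $z>0$. We get $xh(x)=zh(z)=yh(y)$. Hence $f=-c\log$ on $(0,1)$, and on $(0,\infty)$ by analyticity.
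\end{proof}

\section{Closest separable states within a subspace}

Let $V$ be a nonzero subspace of $\cH=\cH_1\otimes\dots\otimes\cH_n$, and let $P$ be the orthogonal projection onto it. Denote by $\cS_V$ the set of states in $\cS$ supported on $V$. Every vector that occurs in a mixture lies in the support of that mixture, so $\cS_V$ consists of the mixtures of vectors from $\cR\cap V$.

\begin{definition}
The subspace $V$ is \emph{stable} if
$$\inf_{\sigma\in\cS}D(\rho\|\sigma)=\inf_{\sigma\in\cS_V}D(\rho\|\sigma)$$
for every divergence $D$ and every state $\rho$ supported on $V$. For $n=2$, we call $V$ \emph{$k$-stable} if the same holds when $\cR$ is replaced by the set of unit vectors of Schmidt rank at most $k$, and $\cS$ by their mixtures.
\end{definition}

We start with a standard completion of a projection to a channel.

\begin{lemma}\label{lem:channel}
If $\sigma$ and $\tau$ are states with $P\sigma P\leq\tau$, then some channel fixes all states supported on $V$ and maps $\sigma$ to $\tau$.
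\end{lemma}

\begin{proof}
If $\Tr P\sigma=1$, then $\sigma=P\sigma P=\tau$. Otherwise $\omega=(\tau-P\sigma P)/(1-\Tr P\sigma)$ is a state, and we take $\cN(X)=PXP+\Tr[(I-P)X]\,\omega$.
\end{proof}

The next proof passes from a convex decomposition of a vector to an operator inequality. That step is familiar from the computation of the robustness of pure states \cite{R18}.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item[(i)] $V$ is stable.
\item[(ii)] For every $x\in V$, the maximum $G(x)$ is attained on $\cR\cap V$.
\item[(iii)] For every $\sigma\in\cS$, some channel fixes all states supported on $V$ and maps $\sigma$ into $\cS_V$.
\end{enumerate}
The same holds for $k$-stability, with $\cR$, $\cS$ and $G$ changed accordingly.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Take $D(\rho\|\sigma)=1-\Tr\rho^0\sigma$ and $\rho=\proj{x}$ for a unit vector $x\in V$. The infimum over $\cS$ is $1-G(x)^2$. So $\cS_V$ is nonempty, and the infimum over it is $1-\max_{u\in\cR\cap V}|\ip{u}{x}|^2$.

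(ii)$\Rightarrow$(iii). Let $B\subset V$ be the convex hull of $\cR\cap V$. It is compact and invariant under multiplication by phases. For $u\in\cR$ and all $x\in V$,
\begin{equation}\label{eq:support}
\Re\ip{x}{Pu}=\Re\ip{x}{u}\leq G(x)=\max_{b\in B}\Re\ip{x}{b}\ .
\end{equation}
By the separation theorem, $Pu\in B$. Write $Pu=\sum_iw_iv_i$ as a convex combination of vectors $v_i\in\cR\cap V$. Convexity of $|\ip{x}{\cdot}|^2$ for each $x\in\cH$ gives
$$P\proj{u}P\leq\sum_iw_i\proj{v_i}\ .$$
Averaging over a decomposition of $\sigma$, we obtain $\tau\in\cS_V$ with $P\sigma P\leq\tau$. Now apply Lemma \ref{lem:channel}.

(iii)$\Rightarrow$(i) follows from (D). We used only that $\cR$ is a compact set of unit vectors invariant under phases, so the proof also applies to $k$-stability.
\end{proof}

\begin{theorem}\label{thm:sym}
Let $\rho$ be a state supported on the symmetric subspace of $\cK^{\otimes n}$. For every divergence $D$, the value $E_D(\rho)$ is the infimum of $D(\rho\|\sigma)$ over the states
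\begin{equation}\label{eq:symsep}
\sigma=\sum_mw_m\proj{\xi_m}^{\otimes n}\ .
\end{equation}
If $n\geq3$ and $D=S_f$ with a nonzero $f\in\cQ$, then every closest separable state has this form.
\end{theorem}

\begin{proof}
Let $V$ be the symmetric subspace. Its product vectors are the vectors $\xi^{\otimes n}$, so the first claim follows from Theorems \ref{thm:banach} and \ref{thm:criterion}.

Let $n\geq3$, and suppose that a product vector $u\notin V$ occurs with positive weight in a closest state $\sigma$. By Theorem \ref{thm:banach}, $|\ip{x}{u}|<G(x)$ for all nonzero $x\in V$. By compactness, (\ref{eq:support}) then holds with an extra factor $c'\in(0,1)$ in front of $G(x)$, so $Pu\in c'B$. Repeating the argument that follows (\ref{eq:support}), we obtain $P\sigma P\leq c\tau$ with $\tau\in\cS_V$ and $c\in(0,1)$.

Let $\omega$ be any state on $V^\perp$, and write $\tau=\sum_b\nu_b\proj{\psi_b}$ in an orthonormal basis of $V$. By Lemma \ref{lem:channel} and (D),
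$$E_f(\rho)=S_f(\rho\|\sigma)\geq S_f\big(\rho\|c\tau+(1-c)\omega\big)=\sum_{a:\,\lambda_a>0}\ \sum_b\lambda_a\,f\!\left(\frac{c\nu_b}{\lambda_a}\right)|\ip{\psi_b}{\phi_a}|^2\ .$$
The function $f$ is strictly decreasing, so comparison with the maximally mixed state shows that $E_f(\rho)$ is finite and less than $f(0)$. Hence the last sum is finite and contains a term with $\nu_b>0$ and $\ip{\psi_b}{\phi_a}\neq0$. Replacing $c$ by $1$ makes the sum strictly smaller. Thus $S_f(\rho\|\tau)<E_f(\rho)$, a contradiction.
\end{proof}

We now show that all stable subspaces are built from symmetric ones.

\begin{definition}
Partition the parties into classes, and let $C(i)$ be the class of party $i$. Choose a nonzero Hilbert space $\cK_C$ for each class, and an isometry $W_i:\cK_{C(i)}\to\cH_i$ for each party. The span of the \emph{generating vectors}
$$W_1\xi_{C(1)}\otimes\dots\otimes W_n\xi_{C(n)}\ ,\qquad\xi_C\in\cK_C\ ,$$
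is called a \emph{block}. The range of $W_i$ is its \emph{local support} at party $i$.
\end{definition}

Up to local isometries, a block is the tensor product over the classes of the symmetric subspaces of $\cK_C^{\otimes|C|}$.

\begin{theorem}\label{thm:structure}
\begin{enumerate}
\item[(a)] Every stable subspace is an orthogonal direct sum of blocks, any two of which have orthogonal local supports at two or more parties.
\item[(b)] Let $J_1$ and $J_2$ be disjoint nonempty sets of parties. A sum of blocks is stable if any two of them have orthogonal local supports at some party in $J_1$ and at some party in $J_2$. In particular, every block is stable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $V$ be stable, and let $u=u_1\otimes\dots\otimes u_n\in V$ have unit factors. Put $T=\bigoplus_iu_i^\perp$ and
$$F_u(z)=(u_1+z_1)\otimes\dots\otimes(u_n+z_n)\ ,\qquad z\in T\ .$$
The derivative of $F_u$ at $0$ is an isometry $\iota:T\to\cH$. Its adjoint satisfies $\iota^*F_u(z)=z$, and in particular $\iota^*u=0$. Define the linear subspace $M=\iota^*(V)$ of $T$.

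\medskip
\emph{Step 1: $F_u(z)\in V$ if and only if $z\in M$.} If $F_u(z)\in V$, then $z=\iota^*F_u(z)\in M$.

For the converse, note that the product vectors not orthogonal to $u$ are the vectors $sF_u(z)$ with $s\neq0$. They form an embedded smooth manifold, whose tangent space at $u$ is $\bC u\oplus\iota(T)$. By the tubular neighborhood theorem, every $x$ close to $u$ has a unique nearest product vector $\pi(x)$. The map $\pi$ is smooth, and its derivative at $u$ is the orthogonal projection onto the tangent space. By Theorem \ref{thm:criterion}(ii) and uniqueness, $\pi(x)\in V$ whenever $x\in V$ is close to $u$.

For such $x$ put $\zeta(x)=\iota^*\pi(x)/\ip{u}{\pi(x)}$. Then $\zeta(x)\in M$, and $F_u(\zeta(x))$ lies in $V$ because it is a multiple of $\pi(x)$. We have $\zeta(u)=0$, and the derivative of $\zeta$ at $u$ is $\iota^*|_V$, which maps onto $M$. So the image of $\zeta$ contains a neighborhood of $0$ in $M$. The polynomial map $z\mapsto(I-P)F_u(z)$ vanishes on this neighborhood, and hence on all of $M$.

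\medskip
\emph{Step 2: the span $V_u$ of the product vectors in $V$ not orthogonal to $u$ is a block.} By Step 1, $V_u$ is the span of $F_u(M)$. Take $z\in M$ and put
$$r_i=\|z_i\|^2\ ,\qquad v_i=u_i+z_i\ ,\qquad y_i=r_iu_i-z_i\ .$$
Then $y_i\perp v_i$. Both $\bigotimes_iv_i$ and $\bigotimes_i(v_i+y_i)=\prod_i(1+r_i)\,u$ lie in $V$. Apply Step 1 at the vector $\bigotimes_i(v_i/\|v_i\|)$. Since the admissible parameters there form a linear space, we get
$$\bigotimes_i(v_i+ty_i)=\bigotimes_i\big((1+tr_i)u_i+(1-t)z_i\big)\in V\qquad\text{for all }t\ .$$
Step 1 at $u$ now shows that $\big(z_i/(1+tr_i)\big)_i\in M$ for small real $t$. Expanding in $t$ gives $(r_i^mz_i)_i\in M$ for all $m\geq0$. Hence
\begin{equation}\label{eq:poly}
\big(\varphi(\|z_i\|^2)\,z_i\big)_i\in M\qquad\text{for every polynomial }\varphi\ .
\end{equation}

Put $i$ and $j$ in the same class if $\|z_i\|=\|z_j\|$ for all $z\in M$. Outside the zero sets of finitely many nonzero real quadratic forms on $M$, different classes have different values of $\|z_i\|$. For such $z$, interpolation in (\ref{eq:poly}) shows that the part of $z$ supported on any one class lies in $M$. By density this holds for all $z\in M$. Thus $M=\bigoplus_CM_C$, where $M_C$ is supported on the class $C$.

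Give $M_C$ the Hilbert space norm $\|z_i\|$, which is the same for all $i\in C$. Put $\cK_C=\bC\oplus M_C$ and $W_i(s,z)=su_i+z_i$. These maps are isometries, so they define a block. The generating vectors whose scalar coordinates $s$ are all nonzero are the nonzero multiples of the vectors in $F_u(M)$. They are dense among all generating vectors, so the block equals $V_u$.

\medskip
\emph{Step 3: $V$ is the orthogonal sum of the distinct blocks $V_u$.} Let $u,v\in\cR\cap V$ with $\ip{u}{v}\neq0$. The overlap of $v$ with a generating vector of $V_u$ is a nonzero polynomial in the $\xi_C$. So the generating vectors not orthogonal to $v$ are dense among all of them, and $V_u\subset V_v$. By symmetry, $V_u=V_v$.

Now suppose only that $V_u$ and $V_v$ are not orthogonal. Then there are $u',v'\in\cR\cap V$ such that $\ip{u}{u'}$, $\ip{u'}{v'}$ and $\ip{v'}{v}$ are all nonzero, and again $V_u=V_v$. Finally, by Theorem \ref{thm:criterion}(ii), no nonzero vector of $V$ is orthogonal to $\cR\cap V$. So the blocks span $V$.

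\medskip
\emph{Step 4: local supports.} Take two distinct blocks, and let $O$ be the set of parties at which their local supports are orthogonal. A generic pair of unit generating vectors $u$ and $v$, one from each block, satisfies $\ip{u_j}{v_j}\neq0$ for all $j\notin O$. By Step 3 the two blocks are $V_u$ and $V_v$. Since $u\perp v$, the set $O$ is nonempty.

Suppose $O=\{i\}$, and put $c=\prod_{j\neq i}\ip{u_j}{v_j}\neq0$. The vector $z=\iota^*v\in M$ has $z_i=cv_i$, and its other components vanish. By Step 1, $F_u(z)\in V_u$. But $\ip{v}{F_u(z)}=|c|^2\neq0$, which contradicts $V_u\perp V_v$. Hence $|O|\geq2$.

\medskip
(b) We verify condition (ii) of Theorem \ref{thm:criterion}. For one block this is the usual extension of Banach's theorem to partially symmetric tensors (compare \cite{F13}). Write $x=(\bigotimes_iW_i)x'$, where $x'$ is symmetric within each class. Then $G(x)\leq G(x')$, since the $W_i^*$ are contractions. Take a product vector attaining $G(x')$. Contracting $x'$ with the factors outside one class leaves a symmetric vector. So by Theorem \ref{thm:banach} the factors inside that class can be made equal without lowering the overlap. Doing this for each class in turn and applying $\bigotimes_iW_i$, we get a generating vector that attains $G(x)$.

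For a sum of blocks $V_c$, write $x=\sum_cx_c$ with $x_c\in V_c$. For $l=1,2$, let $Q_c^l$ be the product of the projections onto the local supports of $V_c$ at the parties in $J_l$. For fixed $l$ these projections are mutually orthogonal. If $u\in\cR$, then $Q_c^1Q_c^2u$ is a product vector of norm $\|Q_c^1u\|\,\|Q_c^2u\|$. By the Cauchy--Schwarz inequality,
$$|\ip{u}{x}|\leq\sum_c|\ip{Q_c^1Q_c^2u}{x_c}|\leq\sum_c\|Q_c^1u\|\,\|Q_c^2u\|\,G(x_c)\leq\max_cG(x_c)\ .$$
By the case of one block, this bound is attained at a product vector in some $V_c$.
\end{proof}

For two parties the necessary and the sufficient condition coincide. Moreover, Theorem \ref{thm:all} allows us to test stability on pure states and with a single quasi-relative entropy.

\begin{theorem}\label{thm:two}
Fix $f\in\cQ$ that is not fractional linear, for example $f=-\log$. For a nonzero subspace $V\subset\cH_A\otimes\cH_B$ the following are equivalent.
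\begin{enumerate}
\item[(a)] $V$ is stable.
\item[(b)] Every pure state in $V$ has a closest separable state, with respect to $S_f$, that is supported on $V$.
\item[(c)] There are mutually orthogonal subspaces $A_c\subset\cH_A$ and mutually orthogonal subspaces $B_c\subset\cH_B$ such that $V=\bigoplus_cV_c$, where for each $c$ either $V_c=A_c\otimes B_c$, or $\dim A_c=\dim B_c$ and
$$V_c=\operatorname{span}\{a_j\otimes b_l+a_l\otimes b_j\}_{j,l}$$
for some orthonormal bases $\{a_j\}$ of $A_c$ and $\{b_j\}$ of $B_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Two parties can be partitioned in two ways, and these give the two kinds of blocks in (c). So (a)$\Leftrightarrow$(c) is Theorem \ref{thm:structure}. For (a)$\Rightarrow$(b), apply Theorem \ref{thm:criterion}(iii) to the minimizer of Theorem \ref{thm:pure}.

Assume (b), and let $\Psi\in V$ be a unit vector. A closest state supported on $V$ has the form (\ref{eq:form}), and all its vectors $\alpha^m\otimes\bar\alpha^m$ lie in $V$. By (\ref{eq:q}), a largest $p_j$ has a largest $q_j$, which is positive. So by (\ref{eq:marginal}) some $\alpha^m$ belongs to the largest eigenvalue of $\rho_A$. Then $\ip{\alpha^m\otimes\bar\alpha^m}{\Psi}=\max_j\sqrt{p_j}=G(\Psi)$, and $V$ is stable by Theorem \ref{thm:criterion}.
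\end{proof}

Identify bipartite vectors with matrices. By (\ref{eq:support}), the projection onto a stable subspace is a contraction for the trace norm. Such projections were classified by Arazy and Friedman \cite{AF78}, and the rectangular and symmetric matrix spaces in (c) are among the ranges on their list. The proof of Theorem \ref{thm:structure} does not use that classification, which concerns only two tensor factors.

We turn to higher Schmidt numbers. A vector is \emph{maximally entangled of rank $m$} if it has exactly $m$ nonzero Schmidt coefficients and they are all equal. Two vectors are \emph{locally orthogonal} if their reduced states are orthogonal on both sides.

\begin{theorem}\label{thm:k}
A nonzero subspace $V\subset\cH_A\otimes\cH_B$ is $k$-stable if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] All vectors in $V$ have Schmidt rank at most $k$.
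\item[(b)] There is a divisor $m$ of $k$ such that every vector in $V$ is a linear combination of pairwise locally orthogonal vectors from $V$, each maximally entangled of rank $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:criterion}, $V$ is $k$-stable if and only if every matrix $X\in V$ has a nearest matrix of rank at most $k$ that lies in $V$. This is clear in case (a). In case (b), it follows from Theorem \ref{thm:EY} by keeping the $k/m$ largest terms.

Conversely, let $V$ be $k$-stable, and suppose that the largest rank $r$ in $V$ exceeds $k$. Let $N$ be the largest number of distinct nonzero singular values of a matrix in $V$. The matrices attaining both maxima are dense in $V$. Indeed, they are those at which two nonzero real polynomials do not vanish: the sum of the squared moduli of the $r\times r$ minors, and the Gram determinant of $X^*X,\dots,(X^*X)^N$.

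Fix such a matrix and write it as $X=\sum_{i=1}^Ns_iU_i$. Here the $s_i>0$ are distinct, and the $U_i$ are partial isometries of ranks $m_i$, with $U_i^*U_j=0$ and $U_iU_j^*=0$ for $i\neq j$. Put
$$X_z=\sum_iz_iU_i\ ,\qquad Z=\{z\in\bR^N:X_z\in V\}\ .$$
Call $z\in Z$ \emph{regular} if its entries are positive and distinct. The regular points form a nonempty open subset of the linear space $Z$. For a set $J$ of indices, let $\Pi_J$ be the corresponding coordinate projection of $\bR^N$.

Let $z$ be regular, and let $Y\in V$ be a nearest matrix of rank at most $k$ to $X_z$. By Theorem \ref{thm:EY}, $Y$ is a truncated singular value decomposition. If it kept some but not all of the terms with singular value $z_i$, then $X_z+Y\in V$ would have $N+1$ distinct nonzero singular values. So $Y=\sum_{i\in S(z)}z_iU_i$, where $S(z)$ consists of the indices of the largest entries of $z$, and
\begin{equation}\label{eq:sumk}
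\sum_{i\in S(z)}m_i=k\ .
\end{equation}
The set $S(z)$ is nonempty, it is proper because $r>k$, and it depends only on the order of the entries of $z$. Hence $\Pi_{S(z)}$ maps a neighborhood of $z$ in $Z$ into $Z$, and so it preserves $Z$.

The sets $J$ with $\Pi_JZ\subset Z$ form a Boolean algebra, which contains every $S(z)$. Let $J$ be one of its atoms. Fix a regular $z$, and for $t>0$ let $z(t)\in Z$ be obtained by multiplying the entries in $J$ by $t$. Let $\theta(t)$ be the $k$-th largest singular value of $X_{z(t)}$, counted with multiplicity; it is continuous in $t$. For all but finitely many $t$ the point $z(t)$ is regular, and then $J$ is either contained in $S(z(t))$ or disjoint from it. Accordingly,
$$t\min_{i\in J}z_i\geq\theta(t)\qquad\text{or}\qquad t\max_{i\in J}z_i\leq\theta(t)\ .$$
The first case occurs for large $t$, and the second for small $t$. The two inequalities thus define nonempty closed subsets that cover $(0,\infty)$. By connectedness these subsets intersect, so $\max_Jz_i\leq\min_Jz_i$, and $J$ is a single index. It follows that $Z=\bR^N$; in particular, every $U_i$ lies in $V$.

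Every ordering of the indices now comes from a regular point, so by (\ref{eq:sumk}) it has an initial segment of total rank $k$. Let $S$ be one such segment, and take $i\in S$ and $j\notin S$. Order the indices as $S\setminus\{i\}$, then $j$, then $i$, then the rest. The only initial segment that can have total rank $k$ ends at $j$, so $m_i=m_j$. Therefore all the $m_i$ equal $m=r/N$, and $m$ divides $k$.

This proves (b) on a dense subset of $V$. Approximate an arbitrary $X\in V$ from this subset, and pass to a subsequence along which all the $s_i$ and $U_i$ converge. The limits of the $U_i$ are again mutually orthogonal partial isometries of rank $m$ in $V$, which gives (b) for $X$.
\end{proof}

\section{Examples}

\begin{example}
For $f(x)=(1-x^{1-\alpha})/(1-\alpha)$ with $\alpha\in(0,2]$, $\alpha\neq1$, we have $h(x)=x^{-\alpha}$. Theorem \ref{thm:pure} gives $q_j\propto p_j^{1/\alpha}$ and
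$$E_f(\Psi)=\frac1{1-\alpha}\Big(1-\Big(\sum_jp_j^{1/\alpha}\Big)^{\alpha}\Big)\ ,$$
in agreement with \cite{CVGG20, ZHC17}.
\end{example}

\begin{example}\label{ex:shift}
For $s>0$, let $f_s(x)=-\log\frac{s+x}{s+1}$. Then $h(x)=1/(s+x)$, and
$$q_j=\max\{p_j/\kappa-s,\,0\}\ ,\qquad E_{f_s}(\Psi)=\log(1+s)-\sum_jp_j\log\max\{p_j/\kappa,\,s\}\ .$$
Small Schmidt coefficients receive no weight. For $\sqrt p\ket{00}+\sqrt{1-p}\ket{11}$ with $\frac{1+s}{1+2s}\leq p<1$, the unique closest separable state is $\proj{00}$. Here $a_f=0$ and $xh(x)$ is increasing, so the hypotheses of the two-qubit result \cite[Theorem 3.3]{V20} hold. The range $0<q<1$ stated there must therefore be enlarged to include the endpoints.
\end{example}

\begin{example}
The Jensen--Shannon function $g(x)=x\log x-(1+x)\log\frac{1+x}2$ has $g'(\infty)=\log2$. The reduction of Section \ref{sec:qre} leads to $f=\int_0^1f_s\,ds$ and $h(x)=\log(1+1/x)$. The weights of the closest separable state are
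$$q_j=\frac1{e^{\kappa/p_j}-1}\ .$$
\end{example}

\begin{example}
The span of the vectors $\ket{j\dots j}$ is a sum of one-dimensional blocks, and it is stable by Theorem \ref{thm:structure}(b). Its separable states are diagonal in this basis. So for any mixed state $\rho=\sum_a\lambda_a\proj{\phi_a}$ on it and any $f\in\cQ$,
$$E_f(\rho)=\min_q\sum_jf_j(q_j)\ ,\qquad f_j(x)=\sum_{a:\,\lambda_a>0}\lambda_a\,f(x/\lambda_a)\,|\ip{j\dots j}{\phi_a}|^2\ .$$
The $f_j$ are convex, so the minimizer is again governed by one multiplier: $-f_j'(q_j)\leq\kappa$, with equality if $q_j>0$. For the logarithm and the power functions this recovers the formulas of \cite{R99, ZHC17}.
\end{example}

\begin{example}
Let $\rho$ be a mixture of the $n$-qubit Dicke states $\ket{D_l}$, $0\leq l\leq n$. Averaging over the unitaries $\operatorname{diag}(1,e^{i\theta})^{\otimes n}$ fixes $\rho$, and turns (\ref{eq:symsep}) into a state
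$$\sum_l\Big(\sum_mw_m\binom nl x_m^l(1-x_m)^{n-l}\Big)\proj{D_l}\ ,\qquad x_m\in[0,1]\ .$$
By Theorem \ref{thm:sym}, for every divergence $E_D(\rho)$ is a classical distance to the mixtures of binomial distributions. The case of the relative entropy is due to Wei \cite{W08}.
\end{example}

\begin{example}\label{ex:W}
For three parties, the condition of Theorem \ref{thm:structure}(a) is not sufficient. The vectors $\ket{100},\ket{010},\ket{001}$ are pairwise orthogonal at two parties, and up to scalars they are the only product vectors in their span. Their uniform superposition has overlap $1/\sqrt3$ with each of them. It has the larger overlap $2/3$ with $(\sqrt{2/3}\ket0+\sqrt{1/3}\ket1)^{\otimes3}$, so the span is not stable.
\end{example}

\begin{example}
The span of the vectors $\ket{jj}$ satisfies Theorem \ref{thm:k}(b) with $m=1$. So, for every divergence, the distance from a pure or maximally correlated state to Schmidt number $k$ can be computed using mixtures of vectors $\sum_jc_j\ket{jj}$ with at most $k$ nonzero coefficients. By the unitary normal forms of symmetric and skew-symmetric matrices \cite[Section 4.4]{HJ13}, the symmetric subspace satisfies (b) with $m=1$, and the antisymmetric subspace with $m=2$. Thus the former is $k$-stable for all $k$. When $k$ is below the largest Schmidt rank in the latter, it is $k$-stable exactly for even $k$.
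\end{example}

\section{Conclusion}

We determined the closest separable state to an arbitrary bipartite pure state for all quasi-relative entropies, completing the program of \cite{V20}. We then identified the subspaces inside which the minimization can be carried out for all mixed states and all divergences. The classification is complete for two parties and any Schmidt number. For more parties we found all the building blocks, but not all the ways to combine them. The following questions remain.

\begin{itemize}
\item For $n\geq3$, which sums of blocks are stable? Example \ref{ex:W} shows that the necessary condition of Theorem \ref{thm:structure}(a) does not decide this.

\item For two parties, the relative entropy alone detects stability. We do not know whether this is true for more parties, or for Schmidt number $k\geq2$.

\item For $k\geq2$, Theorem \ref{thm:k} locates a closest state to $\Psi$ but does not give it explicitly. An analogue of (\ref{eq:q}) would extend the results of \cite{HLW25, JLPPR18} to quasi-relative entropies.

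\item Theorem \ref{thm:pure} remains true for states with positive partial transpose. It is natural to ask whether the distance from a symmetric state to that larger set can also be computed inside the symmetric subspace.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AF78} Arazy, J., Friedman, Y. (1978). Contractive projections in $C_1$ and $C_\infty$. Memoirs of the American Mathematical Society, 13(200).

\bibitem{B38} Banach, S. (1938). \"Uber homogene Polynome in $(L^2)$. Studia Mathematica, 7, 36--44.

\bibitem{B97} Bhatia, R. (1997). Matrix Analysis. Springer, New York.

\bibitem{CGJLP16} Chen, J., Grogan, S., Johnston, N., Li, C.-K., Plosker, S. (2016). Quantifying the coherence of pure quantum states. Physical Review A, 94, 042313.

\bibitem{CVGG20} Chitambar, E., de Vicente, J. I., Girard, M. W., Gour, G. (2020). Entanglement manipulation beyond local operations and classical communication. Journal of Mathematical Physics, 61, 042201.

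\bibitem{D74} Donoghue, W. F. (1974). Monotone Matrix Functions and Analytic Continuation. Springer, Berlin.

\bibitem{EY36} Eckart, C., Young, G. (1936). The approximation of one matrix by another of lower rank. Psychometrika, 1, 211--218.

\bibitem{F13} Friedland, S. (2013). Best rank one approximation of real symmetric tensors can be chosen symmetric. Frontiers of Mathematics in China, 8, 19--40.

\bibitem{GGF14} Girard, M. W., Gour, G., Friedland, S. (2014). On convex optimization problems in quantum information theory. Journal of Physics A, 47, 505302.

\bibitem{HLW25} Harrow, A. W., Lowe, A., Witteveen, F. (2025). Randomized truncation of quantum states. arXiv:2510.08518.

\bibitem{HMMOV08} Hayashi, M., Markham, D., Murao, M., Owari, M., Virmani, S. (2008). Entanglement of multiparty-stabilizer, symmetric, and antisymmetric states. Physical Review A, 77, 012104.

\bibitem{HM17} Hiai, F., Mosonyi, M. (2017). Different quantum $f$-divergences and the reversibility of quantum operations. Reviews in Mathematical Physics, 29, 1750023.

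\bibitem{HJ13} Horn, R. A., Johnson, C. R. (2013). Matrix Analysis, 2nd edition. Cambridge University Press.

\bibitem{4H09} Horodecki, R., Horodecki, P., Horodecki, M., Horodecki, K. (2009). Quantum entanglement. Reviews of Modern Physics, 81, 865.

\bibitem{HKWGG09} H\"ubener, R., Kleinmann, M., Wei, T.-C., Gonz\'alez-Guill\'en, C., G\"uhne, O. (2009). Geometric measure of entanglement for symmetric states. Physical Review A, 80, 032324.

\bibitem{JLPPR18} Johnston, N., Li, C.-K., Plosker, S., Poon, Y.-T., Regula, B. (2018). Evaluating the robustness of $k$-coherence and $k$-entanglement. Physical Review A, 98, 022328.

\bibitem{LR99} Lesniewski, A., Ruskai, M. B. (1999). Monotone Riemannian metrics and relative entropy on noncommutative probability spaces. Journal of Mathematical Physics, 40, 5702--5724.

\bibitem{P86} Petz, D. (1986). Quasi-entropies for finite quantum systems. Reports on Mathematical Physics, 23, 57--65.

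\bibitem{R99} Rains, E. M. (1999). Bound on distillable entanglement. Physical Review A, 60, 179.

\bibitem{R18} Regula, B. (2018). Convex geometry of quantum resource quantification. Journal of Physics A, 51, 045303.

\bibitem{RT24} Rubboli, R., Tomamichel, M. (2024). New additivity properties of the relative entropy of entanglement and its generalizations. Communications in Mathematical Physics, 405, 162.

\bibitem{TH00} Terhal, B. M., Horodecki, P. (2000). Schmidt number for density matrices. Physical Review A, 61, 040301.

\bibitem{VP98} Vedral, V., Plenio, M. B. (1998). Entanglement measures and purification procedures. Physical Review A, 57, 1619.

\bibitem{VPRK97} Vedral, V., Plenio, M. B., Rippin, M. A., Knight, P. L. (1997). Quantifying entanglement. Physical Review Letters, 78, 2275.

\bibitem{V20} Vershynina, A. (2020). Closest separable state when measured by a quasi-relative entropy. arXiv:2009.04982.

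\bibitem{W08} Wei, T.-C. (2008). Relative entropy of entanglement for multipartite mixed states: Permutation-invariant states and D\"ur states. Physical Review A, 78, 012327. arXiv:0805.1090.

\bibitem{ZCH10} Zhu, H., Chen, L., Hayashi, M. (2010). Additivity and non-additivity of multipartite entanglement measures. New Journal of Physics, 12, 083002.

\bibitem{ZHC17} Zhu, H., Hayashi, M., Chen, L. (2017). Coherence and entanglement measures based on R\'enyi relative entropies. Journal of Physics A, 50, 475303.

\end{thebibliography}
\end{document}
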